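\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lvol}{\underline{\operatorname{vol}}}
\newcommand{\PSH}{{\rm PSH}}
\newcommand{\ac}{{\rm ac}}

\subjclass[2020]{32W20, 32U05, 32J27, 32G05}
\keywords{Transcendental Morse inequalities, Gauduchon metrics, Monge-Amp\`ere volumes}

\begin{document}

\title[Morse inequalities for Hermitian metrics]{Transcendental Morse inequalities for differences of Hermitian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

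\begin{abstract}
Let $\alpha=P-B$ be a closed $(1,1)$-form on a compact complex threefold, where $P$ is a Hermitian metric and $B$ is a Gauduchon metric. We show that the Bott-Chern class of $\alpha$ has volume at least $\int (P^3-3P^2\wedge B)$, with no assumption on the manifold. We also give a version in higher dimension. As an application, if a threefold carries a nef class of positive self-intersection, then all its small deformations have the positive volume property.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\omega)$ be a compact connected Hermitian manifold of dimension $n\geq 2$. Guedj and Lu \cite{GL22} introduced the infimum $v_-(\omega)$ and the supremum $v_+(\omega)$ of the masses $\int_X(\omega+dd^c\varphi)^n$, taken over bounded $\omega$-psh functions. Whether $v_-(\omega)>0$ (the \emph{positive volume property}) or $v_+(\omega)<+\infty$ (the \emph{bounded mass property}) does not depend on $\omega$. These conditions are standing hypotheses in much of Hermitian pluripotential theory. For instance, Alehyane, Lu and Salouf \cite{ALS25} need a positive lower volume to solve Monge-Amp\`ere equations for arbitrary non-pluripolar measures.

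One of the main reasons to study these quantities is the construction of closed positive currents on manifolds that are not known to be K\"ahler. Following Boucksom \cite{Bou02}, the volume of a closed real $(1,1)$-form $\alpha$ is
$$ \vol(\alpha)=\sup\Big\{\int_X T_\ac^n \;:\; T=\alpha+dd^c\varphi\geq 0\Big\}, $$
where $T_\ac$ is the absolutely continuous part of $T$, and $\vol(\alpha)=0$ if there is no such current. Write $X(\alpha,q)$ for the set where $\alpha$ is nondegenerate with $q$ negative eigenvalues. Demailly's transcendental Morse conjecture \cite[Conjecture 10.1(i)]{BDPP13} predicts that
\begin{equation}\label{eq:conj}
\vol(\alpha)\geq \int_{X(\alpha,0)\cup X(\alpha,1)}\alpha^n,
\end{equation}
and that the class of $\alpha$ is big, i.e. contains a K\"ahler current, when the right-hand side is positive. By Lemma \ref{lem:reform} below, \eqref{eq:conj} holds if and only if
\begin{equation}\label{eq:PB}
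\vol(\alpha)\geq Q(P,B):=\int_X\big(P^n-nP^{n-1}\wedge B\big)
\end{equation}
for every decomposition $\alpha=P-B$ into Hermitian metrics, \emph{neither of which needs to be closed}.

For rational classes the conjecture follows from the holomorphic Morse inequalities \cite{Dem85}. When $P$ and $B$ are K\"ahler, \eqref{eq:PB} is due to Witt Nystr\"om \cite{WN19} on projective manifolds and to Tosatti \cite{Tos26} in general. Liu, Ma, Marinescu and Qin \cite{LMMQ26} proved \eqref{eq:conj} on projective manifolds and on K\"ahler threefolds, and on all manifolds of Fujiki's class $\mathcal C$ under a nonvanishing hypothesis. For transcendental classes on other manifolds, the results of \cite{Chi16,Xia15,GL22,BGL24} assume the bounded mass property or a stronger condition. Xia and Zhang \cite{XZ26} recently showed that this property already fails on a Hopf threefold.

Our first result establishes \eqref{eq:PB} under a condition on $B$ alone. It is convenient to use Demailly's Morse infimum. For a smooth real $(1,1)$-form $\theta$, closed or not, set $\theta_u=\theta+dd^cu$ and
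$$ N(\theta)=\int_{X(\theta,0)}\theta^n,\qquad \lvol(\theta)=\inf_{u\in\mathcal C^\infty(X,\mathbb R)}N(\theta_u). $$

\begin{thmA}[Theorem \ref{thm:morse} and Corollary \ref{cor:big}]
Let $\alpha=P-B$ be closed, where $P$ is a Hermitian metric and $B$ is a smooth semipositive form such that $dd^c(B^2)=dd^c(B^3)=0$. Then
$$ \vol(\alpha)\geq\lvol(\alpha)\geq \int_X\big(P^n-nP^{n-1}\wedge B\big). $$
If moreover the right-hand side is positive and $v_+(\omega)<+\infty$, then the class of $\alpha$ is big.
\end{thmA}

No condition is placed on $dd^cB$. When $n=3$ and $B$ is positive, the hypothesis says exactly that $B$ is a Gauduchon metric. Every closed $(1,1)$-form on every compact threefold has such decompositions: take for $B$ a large multiple of a Gauduchon metric. In any dimension, the hypothesis holds when $B$ is closed, when $B$ has rank at most one, and when $B$ is pulled back from a Gauduchon metric on a threefold.

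In dimension three we can allow an arbitrary $B$, and forms that are not closed, at the price of an explicit error term.

\begin{thmB}[Theorem \ref{thm:three}]
Assume $n=3$ and $\omega$ is Gauduchon. Let $P$ be a Hermitian metric and $B$ a smooth semipositive form, and assume that $\theta=P-B$ satisfies $dd^c\theta\leq0$. Then
$$ \lvol(\theta)\geq Q(P,B)-C\,\sup_X\left|\frac{dd^c(\theta^2-B^2)}{\omega^3}\right|\int_XP\wedge\omega^2, $$
where $C$ depends only on $(X,\omega)$.
\end{thmB}

For closed $\theta$ the error involves only $dd^c(B^2)$. The extension to non-closed forms is what makes it possible to vary the complex structure, since a closed form does not remain of type $(1,1)$.

\begin{thmC}[Theorem \ref{thm:def}]
Let $(X_t)$ be a holomorphic family of compact complex threefolds. Assume that $X_0$ carries a closed $(1,1)$-form $\alpha$ whose class is nef, with $V=\int_{X_0}\alpha^3>0$.
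\begin{itemize}
\item Every $X_t$ with $t$ near $0$ has the positive volume property.
\item If $X_0$ is in the class $\mathcal C$, then every $X_t$ with $t$ near $0$ carries a closed $(1,1)$-form $\alpha_t$, with $\liminf_{t\to0}\vol(\alpha_t)\geq V$. Those $X_t$ that have the bounded mass property are in the class $\mathcal C$.
\end{itemize}
\end{thmC}

Recall that the class $\mathcal C$ is not stable under small deformations of threefolds \cite{Cam91,LP92}. The first part of Theorem C shows that the hypothesis $v_->0$ of \cite[Theorem C]{ALS25} holds for Hermitian reference forms on all these deformations.

To pass from $\lvol$ to positive currents we use the following duality statement.

\begin{thmD}[Theorems \ref{thm:dual} and \ref{thm:current}]
For every smooth real $(1,1)$-form $\theta$,
$$ \lvol(\theta)^{1/n}=\max\left\{0,\ \inf_g\frac{\int_X\theta\wedge g^{n-1}}{\left(\int_Xg^n\right)^{1-1/n}}\right\}, $$
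where $g$ runs over the Gauduchon metrics. If $\mu$ is a smooth positive volume form of mass at most $\lvol(\theta)$, there is a current $T=\theta+dd^c\varphi\geq0$ with $T_\ac^n\geq\mu$.
\end{thmD}

Theorem D is a tool, and its ingredients are known. The formula is a Hermitian form of Xiao's description of the volume by cone duality \cite{Xia17}. A scalar trace equation is used for the same purpose in \cite[Section 5]{LMMQ26}, and the separation argument is Tosatti's refinement \cite{Tos26} of Lamari's lemma \cite{Lam99}.

The proof of Theorems A and B rests on one cancellation. We replace $P$ by $P+dd^cf$ and expand the integrand of $Q$ in powers of $B$. The term that is linear in $B$ drops out. This is the term that is unbounded in the example of \cite{XZ26}, and the remaining terms are controlled by Stokes' theorem. We then take for $f$ an envelope and use its contact set, as in \cite{WN19,GL22}. Related integrations by parts in dimension three appear in \cite{Chi16,AGL23,XZ26}.

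These results fall short of Demailly's conjecture in two ways. We do not remove the condition on $B$, even for $n=3$. Without the bounded mass property, we obtain a closed positive current of positive mass but not a K\"ahler current.

The paper has three further sections. Section \ref{sec:dual} proves Theorem D, Section \ref{sec:morse} proves Theorems A and B, and Section \ref{sec:def} proves Theorem C.

\section{Lower volumes and Gauduchon metrics}\label{sec:dual}

We write $dd^c=i\partial\bar\partial$. A Hermitian metric $g$ is \emph{Gauduchon} if $dd^c(g^{n-1})=0$. We use three standard facts.
\begin{itemize}
\item[(G1)] Every Hermitian metric is conformal to a Gauduchon metric, which is unique up to scale \cite{Gau77}.
\item[(G2)] If $g$ is Gauduchon and $\eta$ is a smooth real $(n,n)$-form of integral zero, the equation $dd^cu\wedge g^{n-1}=\eta$ has a smooth solution, unique up to a constant. The corresponding Green operator is continuous on distributions and bounded on $L^1$.
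\item[(G3)] Every smooth positive definite $(n-1,n-1)$-form equals $g^{n-1}$ for a unique Hermitian metric $g$, which depends smoothly on the form \cite{Mic82}.
\end{itemize}
From now on $\omega$ is Gauduchon. We say that a smooth semipositive form or a Hermitian metric $h$ \emph{dominates} $\theta$ if $h\geq\theta$.

\subsection{A dual formula}
If $h$ is a Hermitian metric dominating $\theta$, then $N(\theta)\leq\int_Xh^n$. Conversely, let $\theta_+$ be the positive part of $\theta$ with respect to $\omega$. It is continuous and $\int_X\theta_+^n=N(\theta)$. Smooth approximations of $\theta_++\varepsilon\omega$ dominate $\theta$, so
\begin{equation}\label{eq:dom}
N(\theta)=\inf\Big\{\int_Xh^n \;:\; h\text{ Hermitian},\ h\geq\theta\Big\}.
\end{equation}
In particular, $N$ and $\lvol$ are nondecreasing in $\theta$.

\begin{theorem}\label{thm:dual}
Let $I(\theta)$ be the infimum of $\left(\int_X\theta\wedge g^{n-1}\right)\left(\int_Xg^n\right)^{1/n-1}$ over all Gauduchon metrics $g$. Then $\lvol(\theta)^{1/n}=\max\{0,I(\theta)\}$.
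\end{theorem}

\begin{proof}
Let $u$ be smooth, and let $h\geq\theta_u$ be a Hermitian metric. By (G1) there is a Gauduchon metric $g=e^wh$. Stokes' theorem and H\"older's inequality give
$$ \int_X\theta\wedge g^{n-1}=\int_X\theta_u\wedge g^{n-1}\leq\int_Xe^{(n-1)w}h^n\leq\Big(\int_Xg^n\Big)^{1-1/n}\Big(\int_Xh^n\Big)^{1/n}. $$
Hence $I(\theta)\leq\lvol(\theta)^{1/n}$ by \eqref{eq:dom}.

Conversely, let $g$ be Gauduchon and put $c=\int_X\theta\wedge g^{n-1}/\int_Xg^n$. By (G2) there is a smooth $u$ with $\theta_u\wedge g^{n-1}=cg^n$. If $c\leq0$, then $X(\theta_u,0)$ is empty and $\lvol(\theta)=0$. If $c>0$, the arithmetic-geometric mean inequality gives $\theta_u^n\leq c^ng^n$ on $X(\theta_u,0)$. Therefore
$$ \lvol(\theta)^{1/n}\leq c\Big(\int_Xg^n\Big)^{1/n}=\frac{\int_X\theta\wedge g^{n-1}}{\left(\int_Xg^n\right)^{1-1/n}}. $$
Taking the infimum over $g$ finishes the proof.
\end{proof}

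\subsection{Construction of positive currents}

\begin{theorem}\label{thm:current}
Let $\mu$ be a smooth positive volume form with $\int_X\mu\leq\lvol(\theta)$. Then there is $\varphi\in\PSH(X,\theta)$ such that $(\theta+dd^c\varphi)_\ac^n\geq\mu$ almost everywhere. In particular, $\vol(\alpha)\geq\lvol(\alpha)$ when $\alpha$ is closed.
\end{theorem}

\begin{proof}
For a Hermitian metric $g$, set $\mu_g=\mu^{1/n}(g^n)^{1-1/n}$. Let $\mathcal K$ be the set of real $(1,1)$-currents $T$ such that
$$ \int_XT\wedge g^{n-1}\geq\int_X\mu_g\quad\text{for every Hermitian metric }g. $$
This set is convex and weakly closed, and its elements are positive by (G3).

Let $T\in\mathcal K$. Multiplying $g$ by arbitrary positive smooth functions shows that $T\wedge g^{n-1}\geq\mu_g$ as measures. Hence $T_\ac\wedge g^{n-1}\geq\mu_g$ almost everywhere. Letting $g$ run through a countable dense set of metrics and optimizing at each point, we get $T_\ac^n\geq\mu$ almost everywhere. It thus suffices to prove that $\mathcal K$ meets the affine space $\mathcal F$ of currents $\theta+dd^c\varphi$, where $\varphi$ is a real distribution.

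The space $\mathcal F$ is weakly closed. Indeed, by (G2), $\varphi$ is recovered modulo constants from $dd^c\varphi\wedge\omega^{n-1}$ by a continuous operator. The functional $m(T)=\int_XT\wedge\omega^{n-1}$ is constant on $\mathcal F$, and its sublevel sets in $\mathcal K$ are weakly compact. Therefore $(\mathcal K-\mathcal F)\cap\{m\leq a\}$ is closed for every $a$. Since the sets $\{m<a\}$ are open, $\mathcal K-\mathcal F$ is closed.

Assume that $\mathcal K\cap\mathcal F=\emptyset$. The Hahn-Banach theorem gives a smooth real $(n-1,n-1)$-form $\sigma$ and $c>0$ such that
$$ \int_X(T-S)\wedge\sigma\geq c,\qquad T\in\mathcal K,\ S\in\mathcal F. $$
Varying $S$ shows that $dd^c\sigma=0$. Since $\mathcal K$ is stable under addition of positive currents, $\sigma\geq0$. By (G3) we can write $\sigma+\varepsilon\omega^{n-1}=g^{n-1}$ with $g$ Gauduchon. For $\varepsilon>0$ small enough, we obtain
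$$ \int_XT\wedge g^{n-1}>\int_X\theta\wedge g^{n-1},\qquad T\in\mathcal K. $$
Now $T=(\mu/g^n)^{1/n}g$ satisfies $T^n=\mu$, so it belongs to $\mathcal K$ by the arithmetic-geometric mean inequality. H\"older's inequality and Theorem \ref{thm:dual} yield
$$ \int_XT\wedge g^{n-1}=\int_X\mu_g\leq\Big(\int_X\mu\Big)^{1/n}\Big(\int_Xg^n\Big)^{1-1/n}\leq\int_X\theta\wedge g^{n-1}, $$
a contradiction.
\end{proof}

\section{Morse inequalities}\label{sec:morse}

\subsection{Pointwise inequalities}
The following inequalities are classical, see \cite[Section 10]{BDPP13}.

\begin{lemma}\label{lem:point}
Let $P$ and $B$ be semipositive $(1,1)$-forms, and set $\theta=P-B$. Then
$$ P^n-nP^{n-1}\wedge B\ \leq\ \mathbf 1_{X(\theta,0)\cup X(\theta,1)}\,\theta^n\ \leq\ \mathbf 1_{X(\theta,0)}\,\theta^n. $$
The first inequality is an equality when $P$ and $B$ are the positive and negative parts of $\theta$.
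\end{lemma}

\begin{proof}
The second inequality holds because $\theta^n<0$ on $X(\theta,1)$. Both sides of the first are continuous in $(P,B)$, so we may assume $P>0$. Let $b_1\geq\dots\geq b_n\geq0$ be the eigenvalues of $B$ with respect to $P$. The left-hand side is $(1-\sum b_i)P^n$, and $\theta^n=\prod(1-b_i)P^n$. There are three cases.
\begin{itemize}
\item If $b_1<1$, then $1-\sum b_i\leq\prod(1-b_i)$.
\item If $b_2<1\leq b_1$, then $1-\sum b_i\leq1-b_1\leq\prod(1-b_i)$.
\item If $b_2\geq1$, the left-hand side is negative and the middle term vanishes.
\end{itemize}
The equality case is checked in a basis that diagonalizes $\theta$ and $\omega$.
\end{proof}

\begin{lemma}\label{lem:reform}
The integral $\int_{X(\theta,0)\cup X(\theta,1)}\theta^n$ is the supremum of $Q(P,B)$ over all decompositions $\theta=P-B$ into Hermitian metrics.
\end{lemma}

\begin{proof}
One inequality is Lemma \ref{lem:point}. For the other, take for $P$ a smooth approximation of $\theta_++\varepsilon\omega$, set $B=P-\theta$, and let $\varepsilon\to0$.
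\end{proof}

\subsection{Envelopes}
Let $P$ be a Hermitian metric and $u$ a smooth function. Consider the envelope
$$ f=\sup\{\varphi\in\PSH(X,P):\varphi\leq u\}. $$
By a theorem of Chu and Zhou \cite{CZ19}, $f$ is of class $\mathcal C^{1,1}$. Its Monge-Amp\`ere measure $P_f^n$ vanishes on $\{f<u\}$, see \cite{GL22} or \cite[Section 2.1]{ALS25}.

\begin{prop}\label{prop:env}
Let $B$ be a smooth semipositive form and $\theta=P-B$. Then
$$ \lvol(\theta)\geq\inf\{Q(P_f,B):f\in\PSH(X,P)\cap\mathcal C^{1,1}(X)\}. $$
\end{prop}

\begin{proof}
Fix a smooth $u$, let $f$ be its envelope, and set $D=\{f=u\}$. Outside $D$ we have $P_f^n=0$ almost everywhere, so the integrand of $Q(P_f,B)$ equals $-nP_f^{n-1}\wedge B\leq0$.

Since $f-u$ is $\mathcal C^{1,1}$, its second derivatives vanish almost everywhere on $D$. Hence $P_f-B=\theta_u$ almost everywhere on $D$. By Lemma \ref{lem:point}, the integrand is at most $\mathbf 1_{X(\theta_u,0)}\theta_u^n$ there. Therefore $Q(P_f,B)\leq N(\theta_u)$.
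\end{proof}

\begin{corollary}\label{cor:vminus}
For every Hermitian metric $P$ we have $v_-(P)=\lvol(P)$. In particular, $X$ has the positive volume property as soon as $\lvol(\theta)>0$ for some smooth form $\theta$.
\end{corollary}

\begin{proof}
The last proposition with $B=0$ gives $\lvol(P)\geq v_-(P)$. Conversely, a bounded $P$-psh function $\varphi$ is the decreasing limit of smooth functions $\varphi_j$ with $P_{\varphi_j}>0$ \cite{BK07}. We have $\int_XP_{\varphi_j}^n=N(P_{\varphi_j})\geq\lvol(P)$, and these masses converge to $\int_XP_\varphi^n$ by the Bedford-Taylor convergence theorem. For the last assertion, choose $P\geq\theta$.
\end{proof}

\subsection{The Morse inequality}
Set $\theta=P-B$. Since $n\binom{n-1}{j-1}=j\binom nj$, expanding $P_f=\theta_f+B$ gives
\begin{equation}\label{eq:expand}
P_f^n-nP_f^{n-1}\wedge B=\theta_f^n-\sum_{j=2}^n(j-1)\binom nj\,\theta_f^{n-j}\wedge B^j.
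\end{equation}
There is no term with $j=1$. The integrations by parts below are carried out for smooth $f$. They extend to $f\in\mathcal C^{1,1}(X)$ by approximation in $W^{2,n}(X)$.

\begin{theorem}\label{thm:morse}
Let $\alpha=P-B$ be closed, where $P$ is Hermitian, $B$ is smooth and semipositive, and $dd^c(B^2)=dd^c(B^3)=0$. Then $Q(P_f,B)=Q(P,B)$ for every $f\in\mathcal C^{1,1}(X)$, and
$$ \vol(\alpha)\geq\lvol(\alpha)\geq Q(P,B). $$
\end{theorem}

\begin{proof}
For $j\geq2$ we have
$$ dd^c(B^j)=jB^{j-1}\wedge dd^cB+j(j-1)B^{j-2}\wedge i\partial B\wedge\bar\partial B. $$
Wedge the equation $dd^c(B^2)=0$ with $B$ and compare it with $dd^c(B^3)=0$. This gives
$$ B^2\wedge dd^cB=0\quad\text{and}\quad B\wedge i\partial B\wedge\bar\partial B=0. $$
Hence $dd^c(B^j)=0$ for all $j\geq2$, and trivially for $j=0$.

For such $j<n$, we can write $\alpha_f^{n-j}-\alpha^{n-j}=dd^c(fS)$, where $S=\sum_k\alpha_f^k\wedge\alpha^{n-j-1-k}$ is closed. Therefore
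$$ \int_X(\alpha_f^{n-j}-\alpha^{n-j})\wedge B^j=\int_XfS\wedge dd^c(B^j)=0. $$
By \eqref{eq:expand}, $Q(P_f,B)$ does not depend on $f$. The inequalities now follow from Proposition \ref{prop:env} and Theorem \ref{thm:current}.
\end{proof}

\begin{corollary}\label{cor:big}
In the situation of Theorem \ref{thm:morse}, assume $Q(P,B)>0$ and $v_+(\omega)<+\infty$. Then the class of $\alpha$ is big, and $X$ is in the class $\mathcal C$.
\end{corollary}

\begin{proof}
For $f\in\PSH(X,P)\cap\mathcal C^{1,1}(X)$ we have
$$ n\int_XP_f^{n-1}\wedge\omega\leq\int_X(P_f+\omega)^n\leq v_+(P+\omega)<+\infty. $$
Apply Proposition \ref{prop:env} to $\alpha-\delta\omega=P-(B+\delta\omega)$. This gives
$$ \lvol(\alpha-\delta\omega)\geq Q(P,B)-\delta\,v_+(P+\omega), $$
which is positive for small $\delta>0$. Theorem \ref{thm:current} then provides a current $\alpha+dd^c\varphi\geq\delta\omega$. A compact manifold carrying a K\"ahler current is in the class $\mathcal C$ by \cite[Theorem 0.7]{DP04}.
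\end{proof}

\subsection{The case of threefolds}

\begin{theorem}\label{thm:three}
Assume $n=3$. Let $P$ be Hermitian and $B$ smooth and semipositive, and assume that $\theta=P-B$ satisfies $dd^c\theta\leq0$. Write $dd^c(\theta^2-B^2)=\rho\,\omega^3$. Then
$$ \lvol(\theta)\geq Q(P,B)-C\sup_X|\rho|\int_XP\wedge\omega^2, $$
where $C$ depends only on $(X,\omega)$.
\end{theorem}

\begin{proof}
By \eqref{eq:expand},
$$ Q(P_f,B)=\int_X\big(\theta_f^3-3\theta_f\wedge B^2-2B^3\big). $$
Stokes' theorem gives $\int_X(dd^cf)^3=0$ and
$$ \int_X\theta\wedge(dd^cf)^2=\int_Xf\,dd^cf\wedge dd^c\theta=-\int_Xi\partial f\wedge\bar\partial f\wedge dd^c\theta. $$
We thus obtain
\begin{equation}\label{eq:three}
Q(P_f,B)=Q(P,B)+3\int_Xf\rho\,\omega^3-3\int_Xi\partial f\wedge\bar\partial f\wedge dd^c\theta.
\end{equation}
The last term is nonnegative because $dd^c\theta\leq0$.

Let $f\in\PSH(X,P)\cap\mathcal C^{1,1}(X)$. Adding a constant, we may assume $\int_Xf\omega^3=0$. Since $\omega$ is Gauduchon, the form $dd^cf\wedge\omega^2=P_f\wedge\omega^2-P\wedge\omega^2$ has $L^1$ norm at most $2\int_XP\wedge\omega^2$. By (G2),
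$$ \int_X|f|\,\omega^3\leq C'\int_XP\wedge\omega^2, $$
where $C'$ depends only on $(X,\omega)$. We insert this bound in \eqref{eq:three} and apply Proposition \ref{prop:env}.
\end{proof}

\section{Deformations of threefolds}\label{sec:def}

Let $(X_t)$ be a holomorphic family of compact connected complex threefolds. Near $t=0$ we identify the fibers with a single smooth manifold, carrying complex structures that depend smoothly on $t$. The operator $dd^c$ of $X_t$ is denoted by $dd^c_t$.

Choose Hermitian metrics on the fibers that depend smoothly on $t$. By (G1), their Gauduchon factors span the one-dimensional kernels of a smooth family of elliptic operators. These kernels vary smoothly \cite{KS60}. We can therefore fix Gauduchon metrics $\omega_t$ on $X_t$ depending smoothly on $t$.

\begin{theorem}\label{thm:def}
Let $\alpha$ be a closed real $(1,1)$-form on $X_0$ whose class is nef, with $V=\int_{X_0}\alpha^3>0$.
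\begin{itemize}
\item[(i)] For $t$ near $0$, the threefold $X_t$ has the positive volume property.
\item[(ii)] Let $\alpha_t$ be closed real $(1,1)$-forms on $X_t$ converging uniformly to $\alpha$. Then $\liminf_{t\to0}\lvol(\alpha_t)\geq V$. For $t$ near $0$, if $X_t$ has the bounded mass property, then the class of $\alpha_t$ is big.
\item[(iii)] If $X_0$ is in the class $\mathcal C$, such forms $\alpha_t$ exist for all $t$ near $0$.
\end{itemize}
\end{theorem}

\begin{proof}
For $\varepsilon>0$, nefness gives a smooth function $u$ such that the form $\beta=\alpha+dd_0^cu$ satisfies $\beta+\varepsilon\omega_0>0$. By \eqref{eq:expand},
$$ q_\varepsilon:=Q(\beta+\varepsilon\omega_0,\varepsilon\omega_0)=V-3\varepsilon^2\int_{X_0}\alpha\wedge\omega_0^2-2\varepsilon^3\int_{X_0}\omega_0^3. $$
Hence $q_\varepsilon\to V$ as $\varepsilon\to0$. Fix $\varepsilon$ such that $q_\varepsilon>0$.

(i) On $X_t$, decompose the closed $2$-form $\beta$ by type as $\beta=\sigma_t+\theta_t+\bar\sigma_t$, where $\sigma_t$ is of type $(2,0)$. Then $\sigma_t\to0$ and $\theta_t\to\beta$ smoothly as $t\to0$. The $(p,p)$-part of a closed $2p$-form is $dd^c$-closed. Applying this to $\beta$ and to $\beta^2$ gives
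$$ dd_t^c\theta_t=0\quad\text{and}\quad dd_t^c(\theta_t^2+2\sigma_t\wedge\bar\sigma_t)=0. $$
For $t$ near $0$, (G3) provides a Hermitian metric $B_t$ on $X_t$ with
$$ B_t^2=\varepsilon^2\omega_t^2-2\sigma_t\wedge\bar\sigma_t. $$
By construction $dd_t^c(\theta_t^2-B_t^2)=0$. Moreover $B_t\to\varepsilon\omega_0$, so $P_t=\theta_t+B_t$ is a Hermitian metric for $t$ near $0$. Theorem \ref{thm:three} applies with $\rho=0$ and gives
$$ \lvol(\theta_t)\geq Q(P_t,B_t). $$
The right-hand side tends to $q_\varepsilon>0$, and we conclude by Corollary \ref{cor:vminus}.

(ii) For $t$ near $0$, the form $P_t=\alpha_t+dd_t^cu+\varepsilon\omega_t$ is positive. Theorem \ref{thm:morse} gives $\lvol(\alpha_t)\geq Q(P_t,\varepsilon\omega_t)$, and the right-hand side tends to $q_\varepsilon$. Letting $\varepsilon\to0$ proves the first assertion. The second follows from Corollary \ref{cor:big}.

(iii) Manifolds in the class $\mathcal C$ satisfy the $\partial\bar\partial$-lemma. Near such a fiber, the $\partial\bar\partial$-lemma persists and the Bott-Chern numbers are constant \cite{AT13}. The projection $H_t$ onto Bott-Chern harmonic $(1,1)$-forms therefore depends smoothly on $t$ \cite{KS60}. Write $\alpha=H_0\alpha+dd_0^cw$, and take for $\alpha_t$ the real part of $H_t(\alpha^{1,1}_t)+dd_t^cw$, where $\alpha_t^{1,1}$ is the $(1,1)$-part of $\alpha$ on $X_t$.
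\end{proof}

Theorem C follows from Theorems \ref{thm:def} and \ref{thm:current}.

\end{document}
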